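# Vertex-primitive maps and hypermaps without faithfulness or regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Mačaj classified the regular maps whose automorphism group acts primitively and faithfully on the vertices. We remove the faithfulness hypothesis and count the maps exactly. The list includes Heisenberg-type covers of the affine maps and 72 exceptional maps with group 2·Sz(8). We extend the classification, again without faithfulness, to regular hypermaps, orientably regular maps, regular dessins and all edge-transitive maps. We also determine the automorphism groups of arbitrary vertex-primitive maps.

## 1. Introduction

Maps and hypermaps are finite, connected and without boundary. As in [JM], they have $v\ge3$ vertices. *Vertex-primitive* means that the automorphism group induces a primitive group on the vertices. We write $D_n$ for the dihedral group of order $2n$. The symbol $[P]$ is 1 if $P$ holds and 0 otherwise.

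### Previous results

Jones and Mačaj [JM, Theorems 4.3 and 7.1] classified and counted the vertex-primitive regular maps with faithful vertex action. For non-faithful actions and for hypermaps they give an outline and examples [JM, §§11–12].

The faithful orientably regular case is due to Jones [J1], and the faithful case for dessins to Jones and Mačaj [JM2]. Jajcay, Li, Širáň and Wang [JLSW] studied quasiprimitive actions and classified those of affine type. Primitive permutation groups with dihedral stabilisers are classified in the recent paper [LD].

Li and Širáň [LS] studied non-faithful actions in general. The classifications I know of concern special cases:

- multicycles [HNSW, MC];
- orientably regular complete multigraphs [GPS];
- oriented hypermaps with a prime number of hyperfaces [BF];
- groups of regular embeddings of simple hypergraphs of prime-square order [SH].

### Regular maps

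In Table 1, $q$ is the $f$-th power of a prime and $o=|\mathrm{Out}\,L|$. For odd $q$, define $\eta=\pm1$ by $q\equiv\eta\pmod 4$. Columns II and III are used in Theorem 3.

**Table 1.**

| $L$ | $q$ | $n$ | $o$ | I | II | III |
|---|---|---|---|---|---|---|
| $\mathrm{SL}_2(q)$ | even, $\ge4$ | $q\pm1$ | $f$ | $q-2$ | $q^2-1-n$ | $q-2$ |
| $\mathrm{Sz}(q)$ | $2^f\ge8$, $f$ odd | $q-1$ | $f$ | $q-2$ | $q^2(q-1)$ | $q^2-2$ |
| $\mathrm{PSL}_2(q)$ | odd, $\ge13$ | $(q+\eta)/2$ | $2f$ | $(q-\eta)/2$ | $n(q-1)$ | $q-\eta-2$ |
| $\mathrm{PSL}_2(q)$ | odd, $\ge11$ | $(q-\eta)/2$ | $2f$ | $n-2$ | $q(q+\eta)/2-n-1$ | $2n$ |
| $\mathrm{PGL}_2(q)$ | odd, $\ge5$ | $q\pm1\ge6$ | $f$ | $q-2$ | $q^2-n-1$ | $0$ |

**Theorem 1.** The vertex-primitive regular maps with $v\ge3$ vertices and valency $N$ are the following, each listed once up to isomorphism.

1. The antipodal quotient of the octahedron, with $v=3$ and $N=4$.

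2. For each odd prime $v=p$ and each $N\equiv2\pmod4$, one Petrie dual pair. One map is orientable with face length $\mathrm{lcm}(p,N/2)$. The other is non-orientable with face length $2p$.

3. Let $N=nk$ with $n\ge3$, and let $p\nmid n$ be prime. Assume that $p=2$, or that $n$ is even and $k$ is odd. Let $d$ be twice the order of $p$ in $\mathbb Z_n^*/\{\pm1\}$, and let $v=p^d$. There are $\lambda\phi(n)/d$ Petrie dual pairs with affine vertex action and kernel of order $k$, where
$$\lambda=\begin{cases}1&\text{if }p\nmid k,\\ 2\sqrt v&\text{if }p=2\text{ and }4\mid k,\\ \sqrt v&\text{otherwise.}\end{cases}$$
Each pair has one orientable and one non-orientable member. Section 7 gives their generators and face lengths.

4. For each $(L,n)$ in Table 1, let $\nu$ be $\phi(n)/(2o)$ times the entry in column I, and let $v=|L|/(2n)$. There are $\nu$ maps with group $L$ and $N=n$. If $n$ is odd, there are also $4\nu$ maps with group $L\times C_2$ and $N=2n$.

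5. There are 72 maps with group $2{\cdot}\mathrm{Sz}(8)$, $v=2080$ and $N=14$.

The maps in (4) and (5) are non-orientable.

The classification in [JM] is the part $k=1$ of (3) and $N=n$ of (4). The covers with group $L\times C_2$, and some of those in (3), appear there as examples.

Theorem 1 also corrects two points in the arXiv version of [JM]. That paper omits $(L,n)=(\mathrm{PGL}_2(5),6)$, which is $S_5$ acting on ten pairs and gives three faithful maps. It also excludes kernels containing reflections, which occur in (1) and (2).

### The groups

Throughout, $N\ge1$ and $H$ is one of
$$C_N=\langle a\rangle,\qquad D_N=\langle x,y\mid x^2,\ y^2,\ (xy)^N\rangle\quad\text{with }a=xy.$$
Elements of $\langle a\rangle$ are *rotations* and the others are *reflections*. Let $\varepsilon:H\to\{\pm1\}$ have kernel $\langle a\rangle$. For even $N$ put $z=a^{N/2}$.

An *overgroup* means a finite group $G$ containing $H$ as a maximal subgroup of index $v\ge3$. Isomorphisms of overgroups fix $H$ pointwise. We write $K$ for the core of $H$ in $G$, and use bars for images in $G/K$.

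**Theorem 2.** The overgroups are precisely the following.

- **(a)** $H$ is normal in $G$, of odd prime index $p$.
- **(b)** $H$ is dihedral, $v=p$ is an odd prime, and $G$ is one of:
  - (i) $A\rtimes\langle y\rangle$, where $A$ is abelian, contains $\langle a\rangle$ with index $p$, and is inverted by $y$;
  - (ii) $C_p\rtimes H$, where $N$ is even and exactly one of $x,y$ inverts $C_p$;
  - (iii) $S_4$, with $N=4$ and $p=3$.
- **(c)** $G$ is one of the soluble groups $G_B$ constructed in Section 4.
- **(d)** $H$ is dihedral and, for some $(L,n)$ in Table 1, either $G=L$ and $N=n$, or $G=L\times C_2$ with $n$ odd and $N=2n$, or $G=2{\cdot}\mathrm{Sz}(8)$ and $N=14$.

The new part is the case of dihedral $H$ with $K\neq1$. Groups with a cyclic maximal subgroup are classical (see [PK]) and are included because the same proof covers them.

### The general enumeration

A *datum* is a pair $(G,t)$, where $G$ is an overgroup and $t\in G\setminus H$. We consider six kinds. Section 2 shows that they describe the vertex-primitive objects below. The last column uses the Graver–Watkins notation for edge-transitive maps [GW, J2].

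| Kind | $H$ | Condition | Regular object | Edge-transitive types |
|---|---|---|---|---|
| I | $D_N$ | $t^2=1,\ ty=yt$ | regular map | $1$ |
| II | $D_N$ | $t^2=1$ | regular hypermap | $2^*,\ 2^P$ |
| III | $D_N$ | $x^t=y$ | | $2\mathrm{ex}$ |
| IV | $D_N$ | none | | $4^*,\ 4^P$ |
| V | $C_N$ | $t^2=1$ | orientably regular map | $2^*\mathrm{ex},\ 2^P\mathrm{ex}$ |
| VI | $C_N$ | none | regular dessin | $5^*,\ 5^P$ |

**Theorem 3.** For given $v\ge3$ and $N\ge1$, the number of isomorphism classes of data of each kind is the sum of the following contributions.

**Cases (a) and (b).** These contribute when $v=p$ is an odd prime. Put $U=\{j\in\mathbb Z_N^*:j^p=1\}$ and $\delta_i=[p=3,\ N=i]$. The contributions are:

| Kind | Contribution |
|---|---|
| I | $2[N\equiv2\bmod4]+\delta_4$ |
| II | $N+N[N\text{ even}]+2[N\equiv2\bmod 4]+4\delta_4$ |
| III | $2\lvert U\rvert\,[N\text{ odd}]+\delta_2$ |
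| IV | $2N\lvert U\rvert+2\delta_2+2N+4N[N\text{ even}]+16\delta_4$ |
| V | $0$ |
| VI | $\sum_{j\in U}\gcd(j-1,N)$ |

**Case (c).** This contributes when $v=p^d$ with $p$ prime. Put $s=\sqrt v$. Sum over the factorisations $N=nk$ with $p\nmid n$ such that:

- for dihedral $H$: $n\ge3$ and $d$ is twice the order of $p$ in $\mathbb Z_n^*/\{\pm1\}$;
- for cyclic $H$: $n\ge2$ and $d$ is the order of $p$ in $\mathbb Z_n^*$.

Put $\beta=s$ if $p\mid k$ and either $H$ is dihedral, or $d$ is even and $n\mid s+1$. Otherwise put $\beta=1$. Each factorisation contributes $\beta\phi(n)/d$ times a factor. The factor is $2N(s+1)$ for kind IV, is $N$ for kind VI, and is otherwise given by Table 2.

**Table 2.**

| Case | I | II | III | V |
|---|---|---|---|---|
| $p,k$ odd, $n$ even | 2 | $N+s+1$ | 0 | 1 |
| $p,k,n$ odd | 0 | $N$ | 2 | 0 |
| $p$ odd, $k$ even | 0 | $N$ | 0 | 0 |
| $p=2$, $k$ odd | 2 | $N+s+1$ | 2 | 1 |
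| $p=2$, $k\equiv2\bmod4$ | 2 | $N+s+1+2[s\equiv1\bmod n]$ | 2 | $1+[\beta=1]$ |
| $p=2$, $k\equiv0\bmod 4$ | 4 | $N+2s+2$ | 0 | 2 |

**Case (d).** This contributes only to kinds I–IV. For each $(L,n)$ in Table 1 with $|L|=2nv$, let $\nu$ be $\phi(n)/(2o)$ times the entry for the given kind, where the entry for kind IV is $|L|-2n$.

- If $N=n$, the contribution is $\nu$.
- If $N=2n$ and $n$ is odd, it is $4\nu$ for kinds I, II and IV, and 0 for kind III.

In addition, if $(v,N)=(2080,14)$, then $2{\cdot}\mathrm{Sz}(8)$ contributes 72, 5376, 384 and 349272 to kinds I–IV respectively.

For the regular objects, these numbers count isomorphism classes. In kinds V and VI the objects are oriented, and the group is the orientation-preserving one. For the non-regular edge-transitive types, the numbers count *marked* maps, defined below. One map may have several markings.

## 2. Maps and data

A hypermap is a finite set $\Phi$ of flags with fixed-point-free involutions $\rho_0,\rho_1,\rho_2$ generating a transitive group. It is a map if $\rho_0\rho_2$ is also a fixed-point-free involution. Vertices are the orbits of $\langle\rho_1,\rho_2\rangle$, and edges are those of $\langle\rho_0,\rho_2\rangle$. Automorphisms are the permutations commuting with all $\rho_i$. They act freely on $\Phi$.

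A regular hypermap has $\Phi=G$, with $\rho_0,\rho_1,\rho_2$ acting as right multiplication by generating involutions $t,x,y$. Its vertices are the cosets of $H=\langle x,y\rangle$, so it is vertex-primitive exactly when $H$ is maximal. This gives kinds I and II. The standard description of oriented regular objects by generating pairs $(a,t)$ gives kinds V and VI in the same way.

For edge-transitive maps take $\Phi=G\times X$, where $X$ is $\{1\}$, $\{1,2\}$ or $\{1,2,3,4\}$. In the table below, $ij{:}b$ means that the involution interchanges $(g,i)$ and $(gb,j)$ for every $g\in G$. We omit $b$ when $b=1$.

| Kind | $\rho_0$ | $\rho_1$ | $\rho_2$ |
|---|---|---|---|
| I | $11{:}t$ | $11{:}x$ | $11{:}y$ |
| II | $(11{:}t,\ 22{:}t)$ or $(12{:}t)$ | $11{:}x,\ 22{:}y$ | $12$ |
| III | $12{:}t$ | $12$ | $11{:}x,\ 22{:}y$ |
| IV | $(13{:}t,\ 24{:}t)$ or $(14{:}t,\ 23{:}t)$ | $11{:}x,\ 23,\ 44{:}y$ | $12,\ 34$ |
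| V | as in II | $12{:}a$ | $12$ |
| VI | as in IV | $14{:}a,\ 23$ | $12,\ 34$ |

These are the ten types. A *marking* of a map consists of an edge-transitive, vertex-primitive group $G$ of automorphisms and an identification of $G\backslash\Phi$ with one of these ten actions on $X$.

**Proposition 4.** Every vertex-primitive edge-transitive map has a marking in which $G$ is its full automorphism group. Isomorphism classes of marked maps of each type correspond bijectively to isomorphism classes of data of the associated kind.

*Proof.* If $G$ is edge- and vertex-transitive, then both $\langle\rho_0,\rho_2\rangle\cong C_2^2$ and $\langle\rho_1,\rho_2\rangle$ are transitive on $X=G\backslash\Phi$. Thus $|X|\in\{1,2,4\}$.

If $|X|=2$, either $\rho_2$ acts non-trivially, giving four possibilities, or it acts trivially and $\rho_0,\rho_1$ do not. If $|X|=4$, the Klein group acts regularly, $\rho_1$ and $\rho_2$ trace out a path or a 4-cycle, and there are two choices for $\rho_0$. Together with $|X|=1$, these are the ten listed actions.

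Choose a flag over $1\in X$, and choose representatives of the other orbits along the unlabelled entries of the table. Since $G$ acts freely, this identifies $\Phi$ with $G\times X$ and determines the labels. The relations $\rho_0^2=(\rho_0\rho_2)^2=1$ are equivalent to the displayed form of $\rho_0$ together with the condition on $t$.

The vertices are the sets $gH\times X$. Primitivity therefore means that $H$ is maximal, and connectedness then means that $t\notin H$. Changing the initial flag conjugates all the labels, giving an isomorphic datum. Conversely, the table turns each datum into a marked map from which that datum is recovered. ∎

## 3. Quoted facts

**(F1)** A finite primitive permutation group with stabiliser $D_n$, $n\ge3$, is affine or is a group $L$ of Table 1. For each pair $(L,n)$ there is one conjugacy class of maximal subgroups $D_n$.

See [JM, §§3–4] and [LD, §2]. The O'Nan–Scott theorem and a lemma of Li [JM, Lemma 4.1] reduce the non-affine case to socles $\mathrm{PSL}_2(q)$ and $\mathrm{Sz}(q)$. The table, including $(\mathrm{PGL}_2(5),6)$, then follows from the maximal subgroups given in [Gi, Su]. This is our only use of the classification of finite simple groups.

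**(F2)** The following facts are standard [H, Su].

- Each simple group in Table 1 has one class of involutions.
- In $\mathrm{SL}_2(2^f)$ and $\mathrm{Sz}(q)$, an involution centraliser has order $q$ and $q^2$ respectively, and contains $q-1$ involutions.
- In $\mathrm{PSL}_2(q)$ with $q$ odd, an involution centraliser is dihedral of order $q-\eta$.
- For odd $q$, $\mathrm{PGL}_2(q)$ has $q^2$ involutions. They form two classes, one inside and one outside $\mathrm{PSL}_2(q)$, with centralisers $D_{q-1}$ and $D_{q+1}$ in some order. Elements of order $q\pm1$ lie outside $\mathrm{PSL}_2(q)$.

**(F3)** The only perfect double covers of the simple groups $\mathrm{PSL}_2(q)$ and $\mathrm{Sz}(q)$ are $2{\cdot}\mathrm{Sz}(8)$ and the groups $\mathrm{SL}_2(q)$ with $q$ odd. The latter have a unique involution. The multiplier of $\mathrm{Sz}(8)$ is $C_2^2$, and $\mathrm{Out}\,\mathrm{Sz}(8)=C_3$ acts faithfully on it. Thus $\mathrm{Aut}(2{\cdot}\mathrm{Sz}(8))\cong\mathrm{Sz}(8)$. Each involution of $\mathrm{Sz}(8)$ lifts to two conjugate involutions of $2{\cdot}\mathrm{Sz}(8)$. See [At].

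## 4. Overgroups with affine action

Fix $N=nk$, with $n\ge3$ if $H$ is dihedral and $n\ge2$ if $H$ is cyclic. Let $K=\langle a^n\rangle$. We identify $K$ with $\mathbb Z_k$ by $a^{ni}\leftrightarrow i$.

### Modules and forms

Let $V$ be a faithful irreducible right $\mathbb F_p\bar H$-module, of order $v=p^d$. A normal $p$-subgroup of $\bar H$ acts trivially on $V$, so $p\nmid n$. Let $\zeta$ denote a primitive $n$-th root of unity in characteristic $p$, and put $\tau=\zeta+\zeta^{-1}$.

If $H$ is cyclic, then $V=\mathbb F_p(\zeta)$, with $a$ acting as $\zeta$.

If $H$ is dihedral, the faithful absolutely irreducible representations send $a$ to $\mathrm{diag}(\zeta,\zeta^{-1})$ and let $y$ interchange the coordinates. Such a representation is realised over its trace field $E=\mathbb F_p(\tau)$. Hence $V=E^2$, $\mathrm{End}_H V=E$ and $|E|=s=\sqrt v$. Moreover $\det_E h=\varepsilon(h)$ for $h\in H$. For each reflection, the eigenspaces for $1$ and $-1$ are $E$-lines, which coincide if $p=2$.

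In both cases $d$ is as in Theorem 3. Counting Galois orbits of $\zeta$, or of $\{\zeta^{\pm1}\}$, gives $\phi(n)/d$ modules. A rotation outside $K$ fixes no non-zero vector, so $1-a$ is invertible on $V$.

Let $\mathcal B$ be the set of alternating biadditive maps $B:V\times V\to\mathbb Z_k$ satisfying
$$B(uh,wh)=\varepsilon(h)B(u,w)\qquad(h\in H).$$

**Lemma 5.** We have $|\mathcal B|=\beta$. If $H$ is dihedral, or if $d$ is even and $n\mid s+1$, then $V$ is a plane over $E=\mathbb F_p(\tau)=\mathbb F_s$, and
$$\mathcal B=\{\ell\circ\det:\ \ell\in\mathrm{Hom}(E,\mathbb Z_k)\}.$$
Otherwise $\mathcal B=\{0\}$.

*Proof.* Suppose that $H$ is cyclic and $B\ne0$. By irreducibility $B$ is non-degenerate, so $d$ is even and $V$ is self-dual. Then $n\ge3$, and $\zeta\mapsto\zeta^{-1}$ is the field automorphism of order 2. Thus $n\mid s+1$. Conversely, these two conditions make $V$ a plane over $\mathbb F_p(\tau)=\mathbb F_s$, with $\det a=1$.

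Now let $V$ be such a plane, with $H$ cyclic or dihedral, and let $B\in\mathcal B$. We have $B(ua,w)=B(u,wa^{-1})$, and $a+a^{-1}$ acts as $\tau$. Hence $B(ue,w)=B(u,we)$ for all $e\in E$. It follows that $B(u,ue^2)=B(ue,ue)=0$. Squares span $E$ additively, so $B$ factors through $\Lambda_E^2V\cong E$. Conversely, every $\ell\circ\det$ lies in $\mathcal B$. Finally, $|\mathrm{Hom}(E,\mathbb Z_k)|$ is $s$ if $p\mid k$, and 1 otherwise. ∎

### The groups $G_B$

We use a variant of the Heisenberg construction that works in every characteristic. For $B\in\mathcal B$ put
$$\gamma(u,w)=B\bigl(u,w(1-a)^{-1}\bigr),\qquad\kappa(u)=\gamma(u,u).$$
Then $\gamma(w,u)=-B(u,w(1-a^{-1})^{-1})$. Since $(1-a)^{-1}+(1-a^{-1})^{-1}=1$, and every reflection $r$ inverts $a$, we get
$$\gamma(u,w)-\gamma(w,u)=B(u,w),\qquad \gamma(ua,wa)=\gamma(u,w),\qquad \gamma(ur,wr)=\gamma(w,u).\tag{1}$$
If $B=\ell\circ\det$, the identity $(1-a)^{-1}=(1-\tau+a)/(2-\tau)$ gives
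$$\kappa(u)=\ell\left(\frac{\det(u,ua)}{2-\tau}\right).\tag{2}$$

Let $W_B$ be the set $V\times\mathbb Z_k$ with multiplication
$$(u,i)(w,j)=(u+w,\ i+j+\gamma(u,w)).$$
This is a group in which $(u,i)^{-1}=(-u,\kappa(u)-i)$. Its commutator form is $B$. For rotations $h$ and reflections $r$ define
$$(u,i)^h=(uh,i),\qquad (u,i)^r=(ur,\kappa(u)-i)=(-ur,i)^{-1}.\tag{3}$$
By (1) these maps are automorphisms. They define an action of $H$ because $\kappa$ is $H$-invariant.

The subgroup $K\le H$ acts trivially, and $H$ acts on $0\times\mathbb Z_k$ as it does on $K$. Thus the elements $(0,i)a^{-ni}$ form a normal subgroup of $W_B\rtimes H$. Define $G_B$ to be the quotient.

Every element of $G_B$ is uniquely $(u,0)h$ with $u\in V$ and $h\in H$. Since $G_B/K=V\rtimes\bar H$, the group $G_B$ is an overgroup of index $v$ with core $K$.

Now let $G$ be any overgroup with core $K$ and $\bar G\cong V\rtimes\bar H$. Let $W$ be the preimage of the socle. A *framing* of $G$ is an $H$-isomorphism $W/K\to V$. Each $G_B$ has a natural framing.

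**Lemma 6.** Every framed overgroup is isomorphic to $G_B$ for a unique $B\in\mathcal B$, by a unique framing-preserving isomorphism.

*Proof.* The group $\mathrm{Aut}\,K$ is abelian and $V\le\bar G'$, so $W$ centralises $K$. Commutation in $W$ therefore defines a form $B\in\mathcal B$, which is an invariant of the framed overgroup.

For $u\in V$, choose a lift $g\in W$ of $u(a-1)^{-1}$ and put
$$\sigma(u)=g^{-1}g^a.$$
This is a lift of $u$. It does not depend on $g$, because both $W$ and $a$ centralise $K$. Clearly $\sigma(u)^a=\sigma(ua)$.

If $g'$ lifts $w(a-1)^{-1}$, then
$$\sigma(u+w)=g'^{-1}\sigma(u)g'\,\sigma(w)=\sigma(u)\sigma(w)\,[\sigma(u),g'].$$
The commutator corresponds to $B(u,w(a-1)^{-1})=-\gamma(u,w)$. Hence
$$\sigma(u)\sigma(w)=\sigma(u+w)\,a^{n\gamma(u,w)}.$$

For a reflection $r$, put $g_1=g^{ra^{-1}}$. Then $\sigma(u)^r=(g_1^{-1}g_1^a)^{-1}$. This is the inverse of a value of $\sigma$, and it lifts $ur$. So it equals $\sigma(-ur)^{-1}$, in agreement with (3).

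It follows that $(u,0)h\mapsto\sigma(u)h$ is an isomorphism $G_B\to G$. A framing-preserving automorphism of the overgroup $G$ fixes $H$ and every $\sigma(u)$, so it is trivial. ∎

## 5. Proof of Theorem 2

Let $G$ be an overgroup. If $\bar H=1$, we are in case (a).

Suppose that $\bar H\ne1$ is abelian. Two distinct conjugates of $\bar H$ generate $\bar G$, so their intersection is central and hence trivial. Thus $\bar G$ is a Frobenius group. Its kernel is nilpotent and minimal normal, hence elementary abelian. The abelian group $\bar H$ acts on it faithfully and irreducibly, so $\bar H$ is cyclic. In particular, $\bar H\not\cong C_2^2$, and $|\bar H|=2$ implies $\bar G\cong D_p$ with $p$ an odd prime.

**The case $H$ dihedral and $|H:K|=2$.** Let $W$ be the preimage of $C_p\le D_p$.

Suppose first that $K=\langle a\rangle$. As $\mathrm{Aut}\,K$ is abelian, $W$ centralises $K$, and so $W$ is abelian. The map $w\mapsto ww^y$ induces a homomorphism $W/K\to K$. Its values are both fixed and inverted by $y$, and have odd order, so they are trivial. This is (b)(i).

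Otherwise $N$ is even, and $K\cong D_{N/2}$ contains exactly one of $x,y$. If $W$ induces only inner automorphisms on $K$, then $C_W(K)$ is a central extension of the 2-group $Z(K)$ by $C_p$. Its Sylow $p$-subgroup is normal in $G$, giving (b)(ii).

If $W$ induces an outer automorphism, then $D_p$ embeds in $\mathrm{Out}\,K$. For $j\ne2$, the group $\mathrm{Out}\,D_j\cong C_{\gcd(2,j)}\times\mathbb Z_j^*/\{\pm1\}$ is abelian. Hence $K\cong C_2^2$, and $G/K\cong S_3$ acts faithfully on $K$. The normaliser of a Sylow 3-subgroup complements $K$, so $G\cong S_4$. This is (b)(iii).

**The remaining cases.** Now $K=\langle a^n\rangle$, with $n$ as in Section 4. If $\bar G$ is affine, Lemma 6 gives (c).

Otherwise $H$ is dihedral and $\bar G=L$ is in Table 1, by (F1). Let $T$ be the socle of $L$, and let $W$ be its preimage. Since $T$ is perfect, $W$ centralises $K$. By (F2), $W$ contains $x$ or $y$, and this element inverts $K$. Hence $|K|\le2$.

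Suppose that $|K|=2$. Since $W$ has an involution outside $K$, (F3) shows that either $G=W=2{\cdot}\mathrm{Sz}(8)$ or $W=T\times K$. In the second case $T=W'$ is normal in $G$ and $|G/T|\le4$. Thus $a^2=[x,y]\in T$, whereas $a^n\notin T$. So $n$ is odd, which forces $L=T$ and $G=L\times C_2$.

Conversely, the groups in (a), (b) and (c) are overgroups by construction. In each double cover in (d), generators $\bar x,\bar y$ of a maximal $D_n$ lift to involutions. As $n$ is odd, exactly two of the four pairs of lifts have product of order $2n$. These pairs generate the full preimage of $D_n$, which is maximal. ∎

**Corollary 7.** The pairs $(G,H)$ of Theorem 2 are exactly the pairs (full automorphism group, vertex stabiliser) of vertex-primitive maps. No transitivity on edges is assumed.

*Proof.* A vertex stabiliser acts faithfully on the cycle of flags at that vertex. It is therefore cyclic or dihedral, and Theorem 2 applies.

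Conversely, given $(G,H)$, take a map of kind IV or VI. It has no loops, since $t\notin H$. For each flag in $G\times\{1\}$, insert in its corner, starting from its edge, one contractible loop followed by a nested pair of contractible loops. The group $G$ acts on the new map. Every automorphism of the new map preserves the old map and the set $G\times\{1\}$. Since automorphisms act freely on flags, it belongs to $G$. ∎

## 6. Proof of Theorem 3

Since $G=\langle H,t\rangle$, a datum has no non-trivial automorphisms. As in [JM, §5], the data with a given abstract group $G$ can therefore be counted by dividing the number of admissible generating tuples by $|\mathrm{Aut}\,G|$.

### Case (a)

There are no involutions outside $H$, so only kinds III, IV and VI occur. By the cyclic extension theorem, data correspond to pairs $(\alpha,h)\in\mathrm{Aut}\,H\times H$ such that $h^\alpha=h$ and $\alpha^p$ is conjugation by $h$. Here $\alpha$ is conjugation by $t$, and $h=t^p$.

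For cyclic $H$ this gives $\sum_{j\in U}\gcd(j-1,N)$ pairs.

Let $H=D_N$ with $N\ne2$. The group $\mathrm{Out}\,H$ has $|U|$ elements of order dividing $p$. For each $\alpha$ lying over one of them, the elements inducing $\alpha^p$ form a coset of $Z(H)$. This coset has size at most 2, is permuted by $\alpha$, and is fixed pointwise by $\alpha^p$. As $p$ is odd, $\alpha$ fixes it pointwise. So there are $|U|\,|\mathrm{Inn}\,H|\,|Z(H)|=2N|U|$ pairs.

Kind III also requires $x^\alpha=y$.

- For even $N\ge4$ this is impossible, since $\alpha^p$ would interchange the two classes of reflections.
- For odd $N\ge3$ it leaves the choice $a^\alpha=a^j$ with $j^p=\pm1$, giving $2|U|$ pairs.
- For $N=1$ both pairs qualify.

If $N=2$, there are four pairs with $\alpha=1$. When $p=3$ there are two more, with $\alpha$ of order 3, and one of these has $x^\alpha=y$.

### Case (b)

**(i)** We have $t=w$ or $t=wy$ with $w\in A\setminus\langle a\rangle$. The pair $(A,w)$ is determined by the arbitrary element $w^p\in\langle a\rangle$. So there are $2N$ data, and $t$ is an involution exactly in the $N$ cases $t=wy$. None has kind I or III, since $\bar x=\bar y$ has centraliser $\bar H$ in $D_p$.

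**(ii)** There are two overgroups. Fix a generator $w$ of $C_p$. Each datum is isomorphic to a unique one with $t=wh$ and $h\in H$, giving $4N$ data in all.

The element $t$ is an involution exactly when $h$ is an involution outside $K$. In each overgroup these elements $h$ are $N/2$ reflections, together with $z$ if $N\equiv2\pmod4$.

The element $t$ commutes with $y$ exactly when $y\in K$ and $h\in\langle y,z\rangle$. So kind I occurs only for $N\equiv2\pmod4$, with $t=wz$ or $t=wzy$. Kind III does not occur, because $K$ contains just one of $x,y$.

**(iii)** There are $24=|\mathrm{Aut}\,S_4|$ pairs $(x,y)$. Each consists of a transposition and a double transposition, so kind III does not occur. Outside $H$ there are 16 elements, four of them involutions. Two of these involutions commute with $y$ if $y$ is a double transposition, and none does otherwise. This gives 16, 4 and 1 data of kinds IV, II and I.

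Adding (a) and (b) proves the first part of the theorem.

### Case (c)

Fix one of the $\phi(n)/d$ modules $V$. Each datum has $\mu=|\mathrm{Aut}_HV|$ framings, which give pairwise non-isomorphic framed data. Here $\mu=s-1$ for dihedral $H$, and $\mu=v-1$ for cyclic $H$. By Lemma 6, the number of data with module $V$ is
$$\frac1\mu\,\#\{(B,u,h):\ B\in\mathcal B,\ u\ne0,\ t=(u,0)h\text{ has the required kind}\}.\tag{4}$$
With no condition on $t$, this is $\beta(v-1)|H|/\mu$. That settles kinds IV and VI.

**Involutions.** If $t^2=1$, then $\bar h^2=1$ and $uh=-u$. For a reflection $h$, the condition $uh=-u$ is also sufficient, by (3). Reflections therefore contribute $\beta N$ to (4) in kind II.

For a rotation $h$, the element $t$ is an involution exactly when
$$h\text{ acts as }-1\text{ on }V\qquad\text{and}\qquad h^2=a^{n\kappa(u)}.\tag{5}$$
Let $S(u)$ be the number of pairs $(B,h)$ satisfying (5). Note that $p\kappa(u)=0$.

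If $p$ is odd, then $n$ must be even, and $h=a^{n/2+ni}$ with $1+2i=\kappa(u)$ in $\mathbb Z_k$. For odd $k$ there is one solution $i$. For even $k$ there is none, since $\kappa(u)$ has odd order and so lies in $2\mathbb Z_k$. Thus
$$S(u)=\beta\,[n\text{ even and }k\text{ odd}].$$

If $p=2$, then $h=a^{ni}$ with $2i=\kappa(u)$. There is one solution for odd $k$, and there are two when $4\mid k$. These cases give $S(u)=\beta$ and $S(u)=2\beta$ respectively.

For $p=2$ and $k\equiv2\pmod4$, there are two solutions if $\kappa(u)=0$, and none otherwise. If $\beta=1$, or if $u$ is an $E$-eigenvector of $a$, then $\kappa(u)=0$ for all $B$ by (2), so $S(u)=2\beta$. In all other cases (2) shows that $\kappa(u)=0$ for exactly half the forms, so $S(u)=\beta$.

Such eigenvectors exist only when $H$ is dihedral and $\zeta\in E$, that is, $s\equiv1\pmod n$. There are then $2(s-1)$ of them. By irreducibility, none is fixed by a reflection.

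The counts for kinds II and V are
$$\beta N+\frac1{s-1}\sum_{u\neq0}S(u)\qquad\text{and}\qquad\frac1{v-1}\sum_{u\ne0}S(u).$$
Substituting the values of $S(u)$ gives those columns of Table 2.

**Kind I.** The map $t\mapsto ty$ pairs the solutions having $h$ a rotation with those having $h$ a reflection. If (5) holds, then
$$t^y=(uy,\kappa(u))h^{-1}=(uy,0)h.$$
So $t$ commutes with $y$ exactly when $uy=u$. There are $s-1$ such non-zero vectors, all with the same value of $S(u)$. Hence (4) equals $2S(u)$, which gives column I.

**Kind III.** We need $x^{(u,0)}=y^{h^{-1}}$. The left side lies in $H$ exactly when $ux=u$. By (3), it then equals $xa^{-n\kappa(u)}$.

If $N$ is odd, there are two choices of $h$ for each $B$ and each such $u$. So (4) equals $2\beta$.

If $N$ is even, then, since $y=xa$, there are four choices of $h$ when $n\kappa(u)$ is odd, and none otherwise. As $a^{n\kappa(u)}$ has order dividing $p$, the exponent is odd exactly when $p=2$, $k\equiv2\pmod4$ and $\kappa(u)\ne0$. By (2), the last condition holds for half the forms. So (4) equals $2\beta$ if $p=2$ and $k\equiv2\pmod4$, and is 0 for all other even $N$.

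### Case (d)

By (F1), $L$ has $v\,n\phi(n)=|L|\phi(n)/2$ pairs $(x,y)$ of involutions generating a maximal $D_n$. The number of data with group $L$ is therefore $\phi(n)/(2o)$ times the average number of admissible $t$ per pair. These averages follow from (F2).

- **Kind I.** Count the involutions in $C_L(y)$. Subtract those in $H$, of which there is one for odd $n$ and there are three for even $n$. In $\mathrm{PGL}_2(q)$, the elements $x$ and $y$ lie in different classes, so we average $q-3$ and $q-1$.
- **Kind II.** Subtract $n+[n\text{ even}]$ from the number of involutions in $L$.
- **Kind III.** For simple $L$ there are $|C_L(x)|$ elements conjugating $x$ to $y$, and $2[n\text{ odd}]$ of them lie in $H$. For $\mathrm{PGL}_2(q)$ there are none.
- **Kind IV.** There are $|L|-2n$ choices.

This gives the entries of Table 1.

Now let $G$ be a double cover in (d). Each pair $(\bar x,\bar y)$ has two admissible lifts, and each $\bar t$ has two lifts. All lifts of involutions are involutions. Applying this also to the product shows that distinct commuting involutions have commuting lifts. So each triple of kind I, II or IV in $L$ has exactly four admissible lifts.

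For $G=L\times C_2$ we have $\mathrm{Aut}\,G\cong\mathrm{Aut}\,L$, giving $4\nu$ data. Kind III does not occur, since $x$ and $y$ have different images in $C_2$.

For $G=2{\cdot}\mathrm{Sz}(8)$ we have $|\mathrm{Aut}\,G|=|\mathrm{Aut}\,L|/3$, giving $12\nu$ data. Here $\nu$ is 6, 448 and 29106 for kinds I, II and IV. For kind III, (F3) shows that $x$ and $y$ are conjugate in $G$ and that $|C_G(x)|=64$. They are not conjugate in $H$. There are $6|L|$ pairs $(x,y)$, so there are $6\cdot64=384$ data. ∎

## 7. Proof of Theorem 1

The list and the counts are the kind I part of Section 6. The single map with group $S_4$ in case (b)(iii) must be the antipodal quotient of the octahedron, which has that group and those parameters. It remains to determine orientability and face lengths.

A regular map is orientable exactly when some homomorphism $G\to\{\pm1\}$ sends each of $t,x,y$ to $-1$. Such a homomorphism extends $\varepsilon$. There is at most one extension, since $H$ lies in no subgroup of index 2. The face length $m$ is the order of $tx$, and the Euler characteristic is $v(1-N/2+N/m)$. Petrie duality replaces $t$ by $ty$.

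**Parts (4) and (5).** An extension of $\varepsilon$ would factor through $L$ and be trivial on its socle. But the socle contains $\bar x$ or $\bar y$. So these maps are non-orientable.

**Part (2).** Extend $\varepsilon$ trivially over $C_p$. The map with $t=wzy$ is orientable. Here $tx=wa^{N/2-1}$ is a product of commuting elements, and has order $\mathrm{lcm}(p,N/2)$. The map with $t=wz$ is non-orientable, and $tx=w(zx)$ has order $2p$.

**Part (3).** For each module $V$, fix $u\ne0$ with $uy=u$, and scale the determinant form so that $\det(u,ua)=1$. Changes of framing permute the non-zero fixed vectors of $y$ regularly. Hence the Petrie pairs with module $V$ correspond bijectively to the pairs $(\ell,h)$ satisfying (5). The two maps have group $G_{\ell\circ\det}$ and are
$$\mathcal M^+:\ t=(u,0)hy,\qquad\qquad\mathcal M^-:\ t=(u,0)h.$$
The character $\varepsilon$ extends trivially over $W_B$. So $\mathcal M^+$ is orientable and $\mathcal M^-$ is not. This proves Theorem 1. ∎

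**Proposition 8.** The face length of $\mathcal M^-$ is $2p$, except that it is 8 when $p=2$ and $\ell(1)\ne0$.

Put $(c,\theta)=(\gcd(k,p),N/2)$ if $p$ is odd, and $(c,\theta)=(\gcd(k,4),0)$ if $p=2$. The maps $\mathcal M^+$ with a given module fall into $c$ families of equal size, indexed by $0\le j<c$, with face lengths
$$\frac{N}{\gcd(N,\ \theta-1+jN/c)}.$$

*Proof.* For $\mathcal M^-$, the element $tx$ has even order because $\varepsilon(tx)=-1$. By (3), its square is $g=(u',i)$, where $pi=0$ and
$$u'=u-ux=u(1-a^{-1})\ne0.$$
Thus $g^p=(0,\binom p2\kappa(u'))$. Since $\det(1-a^{-1})=2-\tau$, formula (2) gives $\kappa(u')=\ell(1)$. The first assertion follows.

For $\mathcal M^+$ we have $tx=(u,0)b$ with $b=ha^{-1}$. As $n\ge3$, the map $1+a$ is invertible, with inverse $(1+\tau-a)/(2+\tau)$. Put $w=-u(1+a)^{-1}$, so that $u=w(b^{-1}-1)$. Then
$$(w,0)^{-1}\,b\,(w,0)=(u,-\gamma(w,u))\,b,\qquad\gamma(w,u)=-\ell\left(\frac{2}{4-\tau^2}\right).$$
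Hence $tx$ is conjugate to $ha^{-1+n\gamma(w,u)}$.

If $p$ is odd, (5) gives $h=za^{ni}$ with $i=\ell(1/(4-2\tau))$. Therefore $tx$ is conjugate to
$$a^{\,N/2-1-n\ell(1/(4+2\tau))}.$$
As $\ell$ varies, $\ell(1/(4+2\tau))$ is uniformly distributed over the subgroup of order $c$ in $\mathbb Z_k$.

If $p=2$, then $\gamma(w,u)=0$, and $h=a^{ni}$ with $2i=\ell(1/\tau)$. Over the solutions $(\ell,i)$, the element $i$ is uniformly distributed over the subgroup of order $c$ in $\mathbb Z_k$. In both cases the stated formula follows. ∎

## 8. Comparison with known values

- Kind V with $n=v-1$ describes orientably regular embeddings of complete multigraphs. For $v\ge5$ we have $\beta=1$. Table 2 gives $\phi(v-1)/d$ maps for odd $k$. For even $k$ it gives twice that number if $v$ is even, and none if $v$ is odd. These are the numbers in [GPS, Theorem 1].
- Kind II for $(L,n)=(A_5,5)$ gives ten hypermaps. They are the six proper hypermaps of [JM, §12], the two maps, and the two edge–face duals of those maps.
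- Taking $n=4$ and $k=p$ in Theorem 1(3) gives $p$ orientable covers of the torus map $\{4,4\}_{p,0}$. By Proposition 8, $p-1$ of them have type $\{4p,4p\}$, as found in [JM, §11]. The remaining one has type $\{4,4p\}$.

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *ATLAS of Finite Groups*, Oxford, 1985.

[BF] A. Breda d'Azevedo, M. E. Fernandes, Classification of the regular oriented hypermaps with prime number of hyperfaces, *Ars Math. Contemp.* 10 (2016).

[Gi] M. Giudici, Maximal subgroups of almost simple groups with socle PSL(2,q), arXiv:math/0703685.

[GPS] Š. Gyürki, S. Pavlíková, J. Širáň, Orientably-regular embeddings of complete multigraphs, arXiv:2311.09666.

[GW] J. E. Graver, M. E. Watkins, Locally finite, planar, edge-transitive graphs, *Mem. Amer. Math. Soc.* 126 (1997).

[H] B. Huppert, *Endliche Gruppen I*, Springer, 1967, §II.8.

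[HNSW] K. Hu, R. Nedela, M. Škoviera, N. Wang, Regular embeddings of cycles with multiple edges revisited, *Ars Math. Contemp.* 8 (2015).

[J1] G. A. Jones, Characterisations and Galois conjugacy of generalised Paley maps, arXiv:1006.0514.

[J2] G. A. Jones, Automorphism groups of edge-transitive maps, arXiv:1605.09461.

[JLSW] R. Jajcay, C. H. Li, J. Širáň, Y. Wang, Regular and orientably-regular maps with quasiprimitive automorphism groups on vertices, *Geom. Dedicata* 203 (2019).

[JM] G. A. Jones, M. Mačaj, Regular maps with primitive automorphism groups, arXiv:2303.02493.

[JM2] G. A. Jones, M. Mačaj, Regular dessins with primitive automorphism groups, arXiv:2303.11808.

[LD] *Locally dihedral block designs and primitive groups with dihedral point stabilizers*, arXiv:2601.08678.

[LS] C. H. Li, J. Širáň, Regular maps whose groups do not act faithfully on vertices, edges, or faces, *European J. Combin.* 26 (2005).

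[MC] *A classification of rotary embeddings of multicycles*, arXiv:2603.02808.

[PK] V. V. Pylaev, N. F. Kuzennyi, Finite groups with a cyclic maximal subgroup, *Ukrainian Math. J.* 28 (1976).

[SH] *Regular embedding of simple hypergraphs*, arXiv:2504.19079.

[Su] M. Suzuki, On a class of doubly transitive groups, *Ann. of Math.* 75 (1962).
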